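\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\alph*),leftmargin=*}

\theoremstyle{plain}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Pic}{\operatorname{Pic}}
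\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}
\renewcommand{\bar}{\overline}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{A counterexample to the cascade conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cascade conjecture of D.~Hwang predicts that every rational $\Q$-homology projective plane with ample canonical divisor can be reduced to a log del Pezzo surface by successive blowdowns of its minimal resolution, each of which gives the minimal resolution of another $\Q$-homology projective plane.

We disprove this conjecture. Our example has one singular point, of type $\frac{1}{31}(1,10)$, and a simply connected smooth locus, and already the first blowdown is impossible. Its minimal resolution has Picard rank $11$, the least possible for a counterexample. It begins an infinite series of surfaces which have no cascade compatible with the exceptional divisors.
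\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A \emph{$\Q$-homology projective plane} is a normal complex projective surface with quotient singularities whose Betti numbers are those of $\P^2$. It has Picard rank one, so its canonical divisor is anti-ample, numerically trivial, or ample. All three cases occur among rational surfaces. The first one, that of \emph{log del Pezzo surfaces of rank one}, has a detailed structure theory, see \cite{KM,Lacini,PP}. Rational examples with ample canonical divisor were found by Keel and McKernan \cite{KM}, Koll\'ar \cite{Kollar}, Hwang and Keum \cite{HK}, and Alexeev and Liu \cite{AL1,AL2}. Hwang proposed to reduce the study of all such surfaces to the del Pezzo case, by means of the following notion.

\begin{definition}[{Cascade, \cite[Definition 1.3]{Hwang}}]\label{def:cascade}
Let $\bar{X}$ be a $\Q$-homology projective plane with minimal resolution $X$. A \emph{cascade} of $\bar{X}$ is a sequence
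\begin{equation*}
X=V_t\xrightarrow{\ \varphi_t\ } V_{t-1}\longrightarrow\dots\xrightarrow{\ \varphi_1\ } V_0
\end{equation*}
such that each $\varphi_j$ is the contraction of a $(-1)$-curve, each $V_j$ is the minimal resolution of a $\Q$-homology projective plane $\bar{V}_j$, we have $\bar{V}_t=\bar{X}$, and $\bar{V}_0$ is a log del Pezzo surface.
\end{definition}

\begin{conjecture}[{Cascade conjecture, \cite[Conjecture 1.4]{Hwang}}]\label{conj}
Every rational $\Q$-homology projective plane with ample canonical divisor has a cascade.
\end{conjecture}

Hwang observed that all the examples cited above have cascades. He derived from Conjecture \ref{conj} a solution of Koll\'ar's algebraic Montgomery--Yang problem \cite[Theorem 1.5]{Hwang}, and noted that it would also determine the least volume of a rational $\Q$-homology projective plane with ample canonical divisor. Both consequences have recently been proved by other methods, the first by Jo, Park and Park \cite{JPP} and the second by Liu and Liu \cite{LL}. To our knowledge, Conjecture \ref{conj} itself has remained open. In this article we show that it is false.

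\subsection{Main result}

\begin{theoremA}[A surface with no cascade]\label{thm:A}
There is a rational $\Q$-homology projective plane $\bar{X}$ such that, denoting by $X$ its minimal resolution and by $D$ the reduced exceptional divisor, the following hold.
\begin{enumerate}
\item\label{item:A-sing} The surface $\bar{X}$ has exactly one singular point, of type $\frac{1}{31}(1,10)$, and its smooth locus is simply connected.
\item\label{item:A-ample} The divisor $K_{\bar{X}}$ is ample, and $K_{\bar{X}}^2=\frac{9}{31}$.
\item\label{item:A-three} Every $(-1)$-curve $L\subseteq X$ satisfies $L\cdot D\geq 3$.
\item\label{item:A-none} No surface obtained from $X$ by contracting a $(-1)$-curve is the minimal resolution of a $\Q$-homology projective plane.
\end{enumerate}
In particular, $\bar{X}$ has no cascade, so Conjecture \ref{conj} fails.
\end{theoremA}

The application to the Montgomery--Yang problem in \cite[Theorem 1.6]{Hwang} uses only the existence of a $(-1)$-curve $L$ with $L\cdot D\leq 2$, and only for surfaces with cyclic singularities and a simply connected smooth locus. Parts \ref{item:A-sing} and \ref{item:A-three} show that such a curve need not exist in this class, either. The surface $X$ has Picard rank $11$, which is the least possible value by Lemma \ref{lem:rho}.

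\subsection{An infinite series}

Definition \ref{def:cascade} imposes no relation between the exceptional divisors of $V_j\to\bar{V}_j$ and $V_{j-1}\to\bar{V}_{j-1}$. This is the main difficulty in the proof of Theorem \ref{thm:A}\ref{item:A-none}, because $X$ contains infinitely many $(-2)$-curves from which a new exceptional divisor might be assembled. In practice, a step of a cascade keeps all exceptional curves but one. We call a cascade \emph{compatible} if, for every $j$, the exceptional divisor of $V_{j-1}\to\bar{V}_{j-1}$ is contained in the image of the exceptional divisor of $V_j\to \bar{V}_j$. For this narrower notion the conjecture has infinitely many exceptions. The notation for chains is recalled in Section \ref{sec:chains}.

\begin{theoremA}[Surfaces with no compatible cascade]\label{thm:B}
For every integer $k\geq 1$ there is a rational $\Q$-homology projective plane $\bar{X}_k$ with ample canonical divisor and exactly one singular point, of type
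\begin{equation*}
[4,2,k+2,(2)_7,3,(2)_{k-1}],
\end{equation*}
which has no compatible cascade. If $k$ is even then the smooth locus of $\bar{X}_k$ is simply connected.
\end{theoremA}

We make no claim about non-compatible cascades of $\bar{X}_k$ for $k\geq 1$.

\subsection{Outline of the proof}

In Section \ref{sec:construction} we construct $X$ by blowing up a Halphen surface of index three at the node of an irreducible fiber. The multiple fiber of this Halphen surface is a cycle of nine $(-2)$-curves. The Hodge index theorem reduces Theorem \ref{thm:A}\ref{item:A-none} to the statement that $X$ contains no $(-3)$-curve. We prove the latter in Section \ref{sec:curves}, as follows.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item The surface $X$ contains a divisor $B$ of type $\tilde{\mathrm{E}}_7$. Using the residue theorem we show that exactly one curve is disjoint from $B$.
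\item An infinite dihedral group $W$ acts on $\Pic X$ and fixes the components of $B$. Using Step 1 and an automorphism of $X$ of order three, we show that $W$ maps the classes of ten visible $(-2)$-curves to classes of $(-2)$-curves.
\item A $(-3)$-curve would give a class in $K_X^{\perp}$ of negative square which meets all these $(-2)$-curves non-negatively. We move it by $W$ to a region where this is numerically impossible.
\end{enumerate}
The proofs of Theorems \ref{thm:A} and \ref{thm:B} are completed in Section \ref{sec:proofs}. In Section \ref{sec:comparison} we compare our surfaces with the earlier constructions.

Steps 1 and 2 adapt ideas from the theory of anticanonical rational surfaces, due to Looijenga \cite{Looijenga} and Sakai \cite{Sakai}. After one blowdown $B$ becomes an anticanonical divisor, of the type attached in \cite{Sakai} to the second Painlev\'e equation. In that language Step 1 is a computation of periods and $W$ is the affine Weyl group of symmetries. We give direct proofs, which do not depend on these articles.

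\section{Preliminaries}

We work over $\C$. A curve is always irreducible, reduced and complete.

\subsection{Chains and their contractions}\label{sec:chains}

Let $V$ be a smooth rational projective surface. Its Picard rank is $\rho(V)=10-K_V^2$, and the lattice $\Pic V$ is unimodular. A \emph{$(-n)$-curve} is a smooth rational curve with self-intersection number $-n$.

A \emph{chain of type $[a_1,\dots,a_m]$} is a divisor $C_1+\dots+C_m$ such that $C_i$ is a $(-a_i)$-curve, $C_i\cdot C_{i+1}=1$, and there are no other intersections. We call $C_1$ and $C_m$ its \emph{tips}, and we abbreviate $m$ consecutive entries equal to $2$ by $(2)_m$. If all $a_i\geq 2$ then the chain can be contracted to a cyclic quotient singularity on a normal projective surface \cite{Artin}. The local fundamental group of this singularity is generated by a meridian of either tip \cite{Mumford}. Its order $d[a_1,\dots,a_m]$ is given by
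\begin{equation}\label{eq:recursion}
d[a_1,\dots,a_m]=a_1\, d[a_2,\dots,a_m]-d[a_3,\dots,a_m],\qquad d[a]=a,\qquad d[\ ]=1.
\end{equation}
If $m=\rho(V)-1$ then the contracted surface is a $\Q$-homology projective plane.

Let $\pi\colon V\to\bar{V}$ be the minimal resolution of a surface with quotient singularities. Every exceptional curve of $\pi$ is a $(-n)$-curve for some $n\geq 2$. We have $\pi^{*}K_{\bar{V}}=K_V+\Delta$ for an effective exceptional $\Q$-divisor $\Delta$, which is zero if and only if all exceptional curves are $(-2)$-curves, or equivalently, $K_{\bar V}$ is Cartier.

\subsection{Numerical criteria}

We will use the Hodge index theorem in the following form.

\begin{lemma}[The positive cone]\label{lem:hodge}
Let $P,\alpha,\beta\in\Pic V$. Assume that $P^2>0$ and that the numbers $\alpha^2$, $\beta^2$, $\alpha\cdot P$, $\beta\cdot P$ are non-negative. Then $\alpha\cdot\beta\geq 0$.
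\end{lemma}

\begin{lemma}[The sign of the canonical divisor]\label{lem:rho}
Let $\pi\colon V\to \bar{V}$ be the minimal resolution of a rational $\Q$-homology projective plane.
\begin{enumerate}
\item\label{item:ample} If $K_V\cdot H>0$ for some nef $\Q$-divisor $H$ on $V$ then $K_{\bar{V}}$ is ample.
\item\label{item:rho} If $K_{\bar{V}}$ is ample then $\rho(V)\geq 11$.
\end{enumerate}
\end{lemma}
\begin{proof}
\ref{item:ample} We have $\pi^{*}K_{\bar{V}}\cdot H\geq K_V\cdot H>0$, so $-K_{\bar{V}}$ is not nef. As $\rho(\bar{V})=1$, the divisor $K_{\bar{V}}$ is ample.

\ref{item:rho} If $\rho(V)\leq 10$ then $h^0(-K_V)\geq K_V^2+1\geq 1$ by Riemann--Roch. Hence $|-K_{\bar{V}}|\neq\emptyset$, so $K_{\bar{V}}$ is not ample.
\end{proof}

\section{Construction of the surface $X$}\label{sec:construction}

Fix a primitive cube root of unity $\zeta$, and put $c=(1-\zeta)^3$. We denote a curve and its proper transforms by the same letter.

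\begin{example}[The surface $X$, see Figure \ref{fig}]\label{ex:X}
Let $Z=\{xyz=w^3\}\subseteq\P^3$, with coordinates $[x:y:z:w]$. This toric cubic has three singular points of type $\mathrm{A}_2$, which are the vertices of the triangle $Z\cap\{w=0\}$. Its minimal resolution has Picard rank $7$. The pullback of the triangle is a reduced anticanonical cycle
\begin{equation*}
R=R_0+R_1+\dots+R_8,
\end{equation*}
numbered cyclically so that the $(-1)$-curves $R_0$, $R_3$, $R_6$ lie over the lines $\{x=w=0\}$, $\{y=w=0\}$, $\{z=w=0\}$, respectively. The other components of $R$ are $(-2)$-curves. Blow up the points
\begin{equation*}
q_0=[0:1:1:0]\in R_0,\qquad q_3=[1:0:c:0]\in R_3,\qquad q_6=[1:-\zeta c:0:0]\in R_6.
\end{equation*}
Call the resulting surface $Y$, and the exceptional curves $G$, $A_3$, $A_6$, respectively.

The functions $u=w/z$ and $s=(y-z)/z$ are local coordinates on $Z$ at $q_0$. Put $v=s/u$. In the chart of $Y$ with coordinates $(u,v)$ we have $G=\{u=0\}$, and the point $p=\{u=v=0\}$ does not lie on $R$. We define $X$ as the blowup of $Y$ at $p$, and we denote its exceptional curve by $E$.
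\end{example}

On $X$, the curves $G,R_0,\dots,R_8$ are $(-2)$-curves and $E,A_3,A_6$ are $(-1)$-curves. We have
\begin{equation}\label{eq:K}
\rho(X)=11,\qquad K_X^2=-1,\qquad K_X\sim E-R.
\end{equation}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=0.9]
\foreach \i in {0,...,8}{\coordinate (R\i) at ({180-40*\i}:1.7);}
\draw (R0)--(R1)--(R2)--(R3)--(R4)--(R5)--(R6)--(R7)--(R8)--cycle;
\coordinate (G) at (-3,0);
\coordinate (F) at (-4.3,0);
\coordinate (A3) at (60:2.7);
\coordinate (A6) at (-60:2.7);
\draw (R0)--(G)--(F);
\draw (R3)--(A3);
\draw (R6)--(A6);
\foreach \i in {0,...,7}{\filldraw (R\i) circle (0.08);}
\filldraw (G) circle (0.08);
\filldraw (F) circle (0.08);
\filldraw[fill=white] (R8) circle (0.08);
\filldraw[fill=white] (A3) circle (0.08);
\filldraw[fill=white] (A6) circle (0.08);
\foreach \i in {0,...,8}{\node at ({180-40*\i}:1.25) {\small $R_{\i}$};}
\node[above=2pt] at (G) {\small $G$};
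\node[above=2pt] at (F) {\small $F$};
\node[right=2pt] at (A3) {\small $A_3$};
\node[right=2pt] at (A6) {\small $A_6$};
\end{tikzpicture}
\caption{The dual graph of $F+G+R+A_3+A_6$, where $F$ is the $(-4)$-curve from Lemma \ref{lem:F}. The black vertices form the divisor $D$ from Theorem \ref{thm:A}.}
\label{fig}
\end{figure}

\begin{lemma}[The $(-4)$-curve]\label{lem:F}
The surface $X$ contains a $(-4)$-curve $F$ such that
\begin{equation}\label{eq:F}
F\sim 3R-2E\sim E-3K_X.
\end{equation}
In particular, $F\cdot G=1$, $F\cdot E=2$, and $F$ is disjoint from $R$.
\end{lemma}
\begin{proof}
Consider the morphism $\gamma\colon\P^1\to Z$ of degree $9$ given by
\begin{equation*}
\gamma(\tau)=[\,t:(1-t)^3:(1-\zeta t)^3:\tau(1-t)(1-\zeta t)\,],\qquad\text{where } t=\tau^3.
\end{equation*}
The first three coordinates are linearly independent, so they map the $t$-line birationally onto a plane cubic. Since $\tau$ is a rational function of $t$ and $w/x$, the morphism $\gamma$ is birational onto its image, which we call $F$. The curve $F$ has degree $9$ and lies on the cone over this plane cubic. Hence it is the complete intersection of $Z$ with that cone, and $F\sim-3K_Z$.

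The curve $F$ meets $\{w=0\}$ only at $q_3$, $q_6$ and $q_0$. At $q_3$ it has three branches, given by $\tau^3=1$. They are smooth, because $w$ has a simple zero on each of them. The same holds at $q_6$, where $\tau^3=\zeta^2$; here we use the equality $(1-\zeta^2)^3=-c$. At $q_0$ there are two branches, given by $\tau=0$ and $\tau=\infty$. We have
\begin{equation*}
\gamma^{*}u=\frac{\tau(1-t)}{(1-\zeta t)^2},\qquad \gamma^{*}s=\Bigl(\frac{1-t}{1-\zeta t}\Bigr)^{3}-1,
\end{equation*}
so $(u,s)$ vanishes with orders $(1,3)$ at $\tau=0$ and with orders $(2,3)$ at $\tau=\infty$. Thus $F$ has multiplicity $3$ at each of the points $q_0,q_3,q_6$, and on $Y$ we get $F\sim -3K_Y\sim 3R$.

On the last two branches $(u,v)$ vanishes with orders $(1,2)$ and $(2,1)$. Hence $F$ has multiplicity $2$ at $p$, which proves \eqref{eq:F}. It follows that $F^2=-4$ and $K_X\cdot F=2$, so $F$ has arithmetic genus zero.
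\end{proof}

\begin{notation}\label{not:B}
Put $\cC=\{G,R_0,\dots,R_8\}$, and let $\Lambda\subseteq\Pic X$ be the subgroup generated by $\cC$. Put
\begin{equation*}
B=R_6+2R_7+3R_8+4R_0+3R_1+2R_2+R_3+2G.
\end{equation*}
\end{notation}

The divisor $B$ is of type $\tilde{\mathrm{E}}_7$. Thus $B\cdot C=0$ for every component $C$ of $B$, and a divisor $Q$ supported on $B$ satisfies $Q^2\leq 0$, with equality only if $Q$ is a multiple of $B$. Likewise, $R\cdot R_i=0$ for all $i$. In particular, $B$ and $R$ are nef. We have
\begin{equation}\label{eq:B}
K_X\cdot B=K_X\cdot R=0,\qquad B\cdot R=2,\qquad B\cdot R_4=B\cdot R_5=B\cdot A_3=B\cdot A_6=1.
\end{equation}

The classes $G,R$ span a unimodular lattice of rank two, and the chain $R_1+\dots+R_8$ of type $[(2)_8]$ is orthogonal to both of them. Hence $\Lambda$ has rank $10$ and its discriminant has absolute value $9$. In particular, $\cC$ is a basis of $K_X^{\perp}\otimes\Q$, and $\cC\cup\{E\}$ is a basis of $\Pic X\otimes\Q$.

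Let $M\subseteq X$ be the proper transform of the irreducible cubic curve $Z\cap\{y=z\}$. Table \ref{table} lists the divisors cut out on $X$ by four linear forms. The columns $R_i$ come from the toric resolution of $Z$. The columns $G$ and $E$ come from the equalities $x/z=u^3/(1+s)$ and $s=uv$. Similarly, $y$ and $z$ are unit multiples of $w^3$ at $q_3$ and $q_6$, respectively, which gives the columns $A_3$ and $A_6$.

\begin{table}[htbp]
\begin{tabular}{c|ccccccccc|ccccc}
 & $R_0$&$R_1$&$R_2$&$R_3$&$R_4$&$R_5$&$R_6$&$R_7$&$R_8$&$G$&$E$&$A_3$&$A_6$&$M$\\ \hline
$x$   &3&2&1&0&0&0&0&1&2&3&3&0&0&0\\
$y$   &0&1&2&3&2&1&0&0&0&0&0&3&0&0\\
$z$   &0&0&0&0&1&2&3&2&1&0&0&0&3&0\\
$y-z$ &0&0&0&0&1&1&0&0&0&1&2&0&0&1
\end{tabular}
\medskip
\caption{Orders of vanishing on $X$.}
\label{table}
\end{table}

\begin{lemma}[The curve $M$]\label{lem:M}
We have $M\sim K_X+B$. Consequently, $M$ is a $(-1)$-curve disjoint from $B$, $A_3$ and $A_6$, and $M\cdot R_4=M\cdot R_5=1$.
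\end{lemma}
\begin{proof}
Table \ref{table} gives $\ddiv\bigl((y-z)/x\bigr)=M-B-(E-R)$. Now use \eqref{eq:K} and \eqref{eq:B}.
\end{proof}

\begin{lemma}[An automorphism of order three]\label{lem:g}
The automorphism $[x:y:z:w]\mapsto[x:y:z:\zeta w]$ of $Z$ lifts to an automorphism $g$ of $X$ with the following properties.
\begin{enumerate}
\item\label{item:g-curves} It acts trivially on $\Pic X$, so it preserves every curve of negative self-intersection number.
\item\label{item:g-fixed} Its only fixed points on $R_5$ are $R_5\cap M$ and $R_5\cap R_6$. Its only fixed points on $R_4$ are $R_4\cap M$ and $R_4\cap R_3$.
\end{enumerate}
\end{lemma}
\begin{proof}
The automorphism fixes the plane $\{w=0\}$ pointwise, so it lifts to $Y$. There it acts by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$, so it fixes $p$ and lifts to $X$. The lift preserves every curve in $\cC\cup\{E\}$, which proves \ref{item:g-curves}.

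By Table \ref{table}, the function $y/w$ has order zero along $R_5$. Since $g$ multiplies it by $\zeta^{-1}$, the action of $g$ on $R_5\cong\P^1$ is nontrivial and has exactly two fixed points. The invariant curves $M$ and $R_6$ are disjoint, and each of them meets $R_5$ in one point. Hence these are the two fixed points. For $R_4$ we argue in the same way with the function $z/w$.
\end{proof}

\section{Negative curves on $X$}\label{sec:curves}

The aim of this section is to prove that $X$ contains no $(-3)$-curve. We keep the notation of Section \ref{sec:construction}.

\subsection{Curves disjoint from $B$}

\begin{lemma}\label{lem:disjoint}
The only curve on $X$ which is disjoint from $B$ is $M$.
\end{lemma}
\begin{proof}
Put $h=(y-z)/x$ and $f=y/z$, and consider the rational $1$-form $\eta=h\,df/f$. By Table \ref{table}, on $X\setminus\Supp B$ we have
\begin{equation*}
\ddiv h=M+R_4+R_5-E,\qquad \ddiv f=R_4-R_5+3A_3-3A_6.
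\end{equation*}
The simple poles of $df/f$ along $R_4$ and $R_5$ are cancelled by the zeros of $h$. The function $f-1=s$ vanishes along $E$ with order two, so $df$ vanishes along $E$ as a section of $\Omega^1_X$. This cancels the simple pole of $h$. Therefore, $\eta$ is regular away from $B+A_3+A_6$. Near $A_3$ and $A_6$ the function $h$ is regular, and
\begin{equation*}
h|_{A_3}=h(q_3)=-c,\qquad h|_{A_6}=h(q_6)=-\zeta c.
\end{equation*}

Let $\Gamma$ be a curve disjoint from $B$; in particular $\Gamma\neq A_3,A_6$. The residue theorem for the pullback of $\eta$ to the normalization of $\Gamma$ gives
\begin{equation*}
-3c\,(\Gamma\cdot A_3)+3\zeta c\,(\Gamma\cdot A_6)=0.
\end{equation*}
Since $\zeta\notin\Q$, we get $\Gamma\cdot A_3=\Gamma\cdot A_6=0$.

The curves $A_3$, $A_6$ and the eight components of $B$ are linearly independent in $\Pic X$. Indeed, take a linear relation among them. Intersecting it with $R_4$ and $R_5$ we see that the coefficients of $R_3$ and $R_6$ vanish. Intersecting next with $A_3$ and $A_6$ we see that the coefficients of $A_3$ and $A_6$ vanish. What remains is a relation among elements of $\cC$, hence it is trivial.

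Thus the orthogonal complement of these ten curves has rank one. It contains $\Gamma$, and by Lemma \ref{lem:M} it contains $M$. So the class of $\Gamma$ is a positive multiple of the class of $M$. It follows that $\Gamma\cdot M<0$, and $\Gamma=M$.
\end{proof}

\subsection{An infinite dihedral group}

For $C\in\cC$ let $C^{\vee}\in K_X^{\perp}\otimes\Q$ be the corresponding element of the basis dual to $\cC$ with respect to the intersection form. Put
\begin{equation*}
N_4=3R_4^{\vee},\qquad N_5=3R_5^{\vee}.
\end{equation*}

\begin{lemma}[The dual basis]\label{lem:dual}
The following hold.
\begin{enumerate}
\item\label{item:N} The classes $N_4$, $N_5$ lie in $\Pic X$, and satisfy $N_4^2=N_5^2=-2$, $N_4\cdot N_5=2$ and $N_4+N_5=3B$.
\item\label{item:chamber} Let $\beta\in K_X^{\perp}$. If $\beta\cdot N_4\geq 0$, $\beta\cdot N_5\geq 0$ and $\beta\cdot C\geq 0$ for all $C\in\cC$, then $\beta^2\geq 0$.
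\end{enumerate}
\end{lemma}
\begin{proof}
For $0\leq i\leq j\leq 8$ put $a_{ij}=a_{ji}=2-\frac{1}{9}i(9-j)$. We claim that
\begin{equation}\label{eq:dual}
G^{\vee}=R,\qquad R_i^{\vee}=G+\sum_{j=0}^{8}a_{ij}R_j.
\end{equation}
The first equality is clear. To check the second one, denote its right-hand side by $\delta_i$. We have $\delta_0=G+2R$, which is indeed $R_0^{\vee}$. For $1\leq i,j\leq 8$ the numbers $2-a_{ij}$ are the entries of the inverse Cartan matrix of type $\mathrm{A}_8$. Hence, for $1\leq i,l\leq 8$, the number $\delta_i\cdot R_l$ equals $1$ if $i=l$ and $0$ otherwise. Moreover, $\delta_i\cdot G=-2+a_{i0}=0$ and $\delta_i\cdot R_0=1-\frac{9-i}{9}-\frac{i}{9}=0$. This proves \eqref{eq:dual}.

For $C,C'\in\cC$ the number $C^{\vee}\cdot (C')^{\vee}$ is the coefficient of $C'$ in $C^{\vee}$. For $i\leq j$ we have $i(9-j)\leq 18$ unless $i=j\in\{4,5\}$. Thus by \eqref{eq:dual}
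\begin{equation}\label{eq:signs}
C^{\vee}\cdot (C')^{\vee}\geq 0\quad\text{unless } C=C'\in\{R_4,R_5\}.
\end{equation}

\ref{item:N} We have $a_{44}=a_{55}=-\frac29$ and $a_{45}=\frac29$, which gives the intersection numbers. The divisor $B$ meets $R_4$ and $R_5$ once and is orthogonal to the other curves in $\cC$, so $B=R_4^{\vee}+R_5^{\vee}$. Since $K_X^2=-1$, the lattice $K_X^{\perp}\subseteq\Pic X$ is unimodular. The discriminant of $\Lambda$ has absolute value $9$, so both inclusions $\Lambda\subseteq K_X^{\perp}\subseteq\Lambda^{\vee}$ have index $3$. Hence $3\Lambda^{\vee}\subseteq\Pic X$.

\ref{item:chamber} We have $\beta=\sum_{C\in\cC}(\beta\cdot C)\,C^{\vee}$. By \eqref{eq:signs}, it follows that $\beta\cdot C^{\vee}\geq 0$ for $C\neq R_4,R_5$. For $C=R_4,R_5$ this inequality holds by assumption. Therefore, $\beta^2=\sum_{C\in\cC}(\beta\cdot C)(\beta\cdot C^{\vee})\geq 0$.
\end{proof}

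\begin{notation}
Let $W$ be the group of isometries of $\Pic X$ generated by the reflections
\begin{equation*}
\sigma_i(\beta)=\beta+(\beta\cdot N_i)N_i,\qquad i\in\{4,5\}.
\end{equation*}
It fixes $K_X$ and the classes of all components of $B$. By Lemma \ref{lem:M} it fixes the class of $M$, too.
\end{notation}

The action of $W$ is defined only on the lattice. The next lemma shows that it nevertheless produces curves.

\begin{lemma}[Orbits of the visible $(-2)$-curves]\label{lem:orbit}
For every $\sigma\in W$ and every $C\in\cC$, the class $\sigma(C)$ is represented by a $(-2)$-curve.
\end{lemma}
\begin{proof}
We can assume that $C$ is not a component of $B$, so $C\in\{R_4,R_5\}$. We treat the case $C=R_4$. For the other one, replace $R_4,R_5,R_6$ below by $R_5,R_4,R_3$.

Put $r=\sigma(R_4)$. Then $r^2=-2$, and $r$ has the same intersection numbers as $R_4$ with $K_X$, with $M$ and with the components of $B$. Since $R_4\cdot N_4=3$ and $R_4\cdot N_5=0$, both reflections preserve the coset $R_4+3\Pic X$. Hence
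\begin{equation}\label{eq:mod3}
r\in R_4+3\Pic X.
\end{equation}

Put $\theta=r+M$. We have
\begin{equation*}
\theta^2=K_X\cdot\theta=-1,\qquad \theta\cdot B=1,\qquad \theta\cdot M=0.
\end{equation*}
As $B$ is nef and $(K_X-\theta)\cdot B<0$, Riemann--Roch gives $h^0(\theta)\geq 1$. Take an effective divisor in $|\theta|$. Since $\theta\cdot B=1$, exactly one of its components, say $\Gamma$, has a positive intersection number with $B$; it has multiplicity one and $\Gamma\cdot B=1$. Every other component is contained in $\Supp B$ or is disjoint from it. By Lemma \ref{lem:disjoint} we get
\begin{equation*}
\theta\sim\Gamma+Q+jM,
\end{equation*}
where $j\geq 0$ and $Q$ is an effective divisor supported on $B$. We have $K_X\cdot Q=M\cdot Q=0$, so by adjunction
\begin{equation*}
-2\leq\Gamma^2+K_X\cdot\Gamma=-2-2\,\theta\cdot Q+Q^2-j(j-1).
\end{equation*}
Here $\theta\cdot Q=R_4\cdot Q\geq 0$ and $Q^2\leq 0$. Thus $\Gamma$ is smooth and rational, $j\in\{0,1\}$ and $Q^2=\theta\cdot Q=0$. It follows that $Q$ is a multiple of $B$, and then $Q=0$ because $\theta\cdot B=1$.

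Suppose $j=0$. Then $\Gamma\sim\theta$ is a $(-1)$-curve, so it is $g$-invariant by Lemma \ref{lem:g}\ref{item:g-curves}. We have $\Gamma\cdot M=0$ and $\Gamma\cdot R_6=R_4\cdot R_6=0$, so $\Gamma$ is disjoint from $M$ and $R_6$. By Lemma \ref{lem:g}\ref{item:g-fixed}, the divisor $\Gamma|_{R_5}$ is a sum of orbits of length three. On the other hand, \eqref{eq:mod3} gives
\begin{equation*}
\Gamma\cdot R_5\equiv (R_4+M)\cdot R_5=2\pmod 3,
\end{equation*}
a contradiction. Hence $j=1$, and $\Gamma\sim r$ is the required $(-2)$-curve.
\end{proof}

\subsection{Excluding $(-3)$-curves}

\begin{proposition}\label{prop:no-3}
The surface $X$ contains no $(-3)$-curve.
\end{proposition}
\begin{proof}
Suppose $\Gamma\subseteq X$ is a $(-3)$-curve, so $K_X\cdot\Gamma=1$. The class $\alpha=\Gamma+K_X$ lies in $K_X^{\perp}$ and satisfies $\alpha^2=-2$. Put $b=\alpha\cdot B=\Gamma\cdot B$. The curve $\Gamma$ is neither $M$ nor a component of $B$, so $b>0$ by Lemma \ref{lem:disjoint}.

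By Lemma \ref{lem:dual}\ref{item:N}, every $\beta$ in the orbit $W\alpha$ satisfies $\beta\cdot N_4+\beta\cdot N_5=3b$. The reflections $\sigma_4$ and $\sigma_5$ change the number $n=\beta\cdot N_4$ to $-n$ and $6b-n$, respectively. Hence there is $\sigma\in W$ such that for $\beta=\sigma(\alpha)$ we have $0\leq n\leq 3b$, that is, $\beta\cdot N_4\geq 0$ and $\beta\cdot N_5\geq 0$.

Let $C\in\cC$. By Lemma \ref{lem:orbit}, $\sigma^{-1}(C)$ is the class of a $(-2)$-curve, which is necessarily different from $\Gamma$. Thus
\begin{equation*}
\beta\cdot C=\alpha\cdot\sigma^{-1}(C)=\Gamma\cdot\sigma^{-1}(C)\geq 0.
\end{equation*}
Lemma \ref{lem:dual}\ref{item:chamber} gives $\beta^2\geq 0$. This is a contradiction, since $\beta^2=\alpha^2=-2$.
\end{proof}

\begin{proposition}[Blowdowns of $X$]\label{prop:blowdown}
Let $\varphi\colon X\to X'$ be the contraction of any $(-1)$-curve. Then $X'$ contains no $(-n)$-curve with $n\geq 3$.
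\end{proposition}
\begin{proof}
We have $K_{X'}^2=0$, so $|-K_{X'}|\neq\emptyset$ by Riemann--Roch. Thus the class $\beta=-\varphi^{*}K_{X'}$ is effective, and $\beta^2=\beta\cdot K_X=0$.

Suppose $X'$ contains a $(-n)$-curve with $n\geq 3$, and let $\Gamma\subseteq X$ be its proper transform. Then $\Gamma\cdot\beta=2-n<0$. The curve $\Gamma$ is smooth and rational with $\Gamma^2\leq -3$, so in fact $\Gamma^2\leq -4$ by Proposition \ref{prop:no-3}. Hence $m=K_X\cdot\Gamma\geq 2$. Put $\alpha=\Gamma+mK_X$. We have
\begin{equation*}
\alpha^2=(-2-m)+2m^2-m^2=(m-2)(m+1)\geq 0.
\end{equation*}
The divisor $P=R+B$ is nef, and by \eqref{eq:B} it satisfies $P^2=4$ and $P\cdot K_X=0$. So $\alpha\cdot P=\Gamma\cdot P\geq 0$ and $\beta\cdot P\geq 0$. Lemma \ref{lem:hodge} gives $0\leq\alpha\cdot\beta=\Gamma\cdot\beta$, a contradiction.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

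\subsection{The singular surfaces}

We construct the surfaces from Theorems \ref{thm:A} and \ref{thm:B} together.

\begin{example}[The surfaces $\bar{X}_k$]\label{ex:Xk}
Put $X_0=X$ and $T_0=R_8$. For $k\geq 1$ let $X_k\to X_{k-1}$ be the blowup at $R_0\cap T_{k-1}$, and let $T_k$ be its exceptional curve. For $k\geq 0$ put
\begin{equation*}
D_k=F+G+(R_0+\dots+R_7)+\sum_{i=0}^{k-1}T_i\subseteq X_k.
\end{equation*}
By Lemma \ref{lem:F}, the divisor $D_k$ is a chain of type
\begin{equation*}
[4,(2)_9]\quad\text{if } k=0,\qquad [4,2,k+2,(2)_7,3,(2)_{k-1}]\quad\text{if } k\geq 1.
\end{equation*}
It has $k+10=\rho(X_k)-1$ components. Let $\pi_k\colon X_k\to\bar{X}_k$ be its contraction. Then $\bar{X}_k$ is a rational $\Q$-homology projective plane with one singular point, and $\pi_k$ is its minimal resolution. We put $D=D_0$ and $\bar{X}=\bar{X}_0$.
\end{example}

For $k\geq 2$, the passage from $(X_k,D_k)$ to $(X_{k-1},D_{k-1})$ is an \emph{elementary swap} in the terminology of Palka and Pe{\l}ka, cf.\ \cite[\S 1.2]{PP}.

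\begin{lemma}[Ampleness]\label{lem:ample}
Let $k\geq 0$. Every $\Q$-homology projective plane whose minimal resolution is $X_k$ has an ample canonical divisor. Moreover, $K_{\bar{X}}^2=\frac{9}{31}$.
\end{lemma}
\begin{proof}
Let $C_1=F$, $C_2=G,\ \dots,\ C_{10}=R_7$ be the subsequent components of $D$. Intersecting with each $C_i$ we check that
\begin{equation*}
H\coloneqq\pi_0^{*}K_{\bar{X}}=K_X+\sum_{i=1}^{10}\frac{2(11-i)}{31}\,C_i.
\end{equation*}
Hence $K_{\bar{X}}^2=H\cdot K_X=-1+\frac{40}{31}=\frac{9}{31}$. The $(-2)$-curve $R_8$ meets $D$ and is not contained in it, so $H\cdot R_8>0$. Thus $K_{\bar{X}}$ is ample and $H$ is nef. The pullback of $H$ to $X_k$ is nef and has intersection number $\frac{9}{31}$ with $K_{X_k}$. We conclude by Lemma \ref{lem:rho}\ref{item:ample}.
\end{proof}

The next proof uses the standard method of computing a fundamental group in a neighborhood of an ample divisor, cf.\ \cite{Nori}.

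\begin{lemma}[The smooth locus]\label{lem:pi1}
If $k\geq 0$ is even then $U=X_k\setminus D_k$ is simply connected.
\end{lemma}
\begin{proof}
Let $d_k$ be the order of the local fundamental group of the singular point of $\bar{X}_k$. Formula \eqref{eq:recursion} gives $d_0=31$. For $k\geq 1$ it gives
\begin{equation*}
d[(2)_6,3,(2)_{k-1}]=8k+7,\qquad d[(2)_7,3,(2)_{k-1}]=9k+8,\qquad d[k+2,(2)_7,3,(2)_{k-1}]=9(k+1)^2.
\end{equation*}
Hence $d_k=63(k+1)^2-4(9k+8)=63k^2+90k+31$ for all $k\geq 0$. Since $k$ is even, $d_k$ is coprime to $6$.

The curve $\pi_k(T_k)$ is ample and passes through the singular point. It follows that $D_k+T_k$ supports an effective very ample divisor $A$. Let $\cN$ be a tubular neighborhood of $D_k+T_k$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, \S 5.1]{GM}, the map $\pi_1(A'\cap U)\to\pi_1(U)$ is surjective for a general $A'\in|A|$. We can choose $A'$ so close to $A$ that $A'\subseteq\cN$. Therefore, $\pi_1(\cN\setminus D_k)\to\pi_1(U)$ is surjective.

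The curve $T_k$ meets $D_k$ transversally in two points, one on the last tip of $D_k$ and one on $R_0$. Thus $\cN\setminus D_k$ is obtained from a punctured neighborhood of the singular point by attaching a thickened annulus along meridians of these two components. Let $\Pi\subseteq\pi_1(U)$ be the image of the local fundamental group. It is generated by the meridian $\mu$ of the last tip. By van Kampen's theorem, $\pi_1(U)$ is generated by $\Pi$ and by an element $\lambda$ such that $\lambda\mu\lambda^{-1}\in\Pi$. As $\Pi$ is finite, it is normal in $\pi_1(U)$. It contains the meridians of all components of $D_k$, and $X_k$ is simply connected, so $\pi_1(U)=\Pi$.

Hence $\pi_1(U)$ is cyclic of order dividing $d_k$, generated by the meridian $\mu_F$ of the tip $F$. Every curve $\Gamma\subseteq X_k$ gives a relation $\sum_{C\subseteq D_k}(\Gamma\cdot C)\mu_C=0$ among the meridians in $H_1(U;\Z)$. For $\Gamma=F$ and $\Gamma=E$ we get $\mu_G-4\mu_F=0$ and $\mu_G+2\mu_F=0$. Thus $6\mu_F=0$, and so $\mu_F=0$.
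\end{proof}

\subsection{Non-existence of cascades}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $\bar{X}$ be as in Example \ref{ex:Xk}. The continued fraction $[4,(2)_9]$ equals $\frac{31}{10}$, so the singular point of $\bar{X}$ is of type $\frac{1}{31}(1,10)$. Parts \ref{item:A-sing} and \ref{item:A-ample} now follow from Lemmas \ref{lem:pi1} and \ref{lem:ample}.

\ref{item:A-three} We have $E\cdot D=E\cdot F+E\cdot G=3$. For a $(-1)$-curve $L\neq E$, formula \eqref{eq:F} gives $L\cdot D\geq L\cdot F=L\cdot E+3\geq 3$.

\ref{item:A-none} Let $X\to X'$ be the contraction of a $(-1)$-curve. Suppose that $\pi'\colon X'\to\bar{X}'$ is the minimal resolution of a $\Q$-homology projective plane. By Proposition \ref{prop:blowdown} all exceptional curves of $\pi'$ are $(-2)$-curves, so $K_{X'}=(\pi')^{*}K_{\bar{X}'}$. Hence $K_{\bar{X}'}^2=K_{X'}^2=0$. Since $\rho(\bar{X}')=1$, the divisor $K_{\bar{X}'}$ is numerically trivial, and so is $K_{X'}$. This is impossible on a smooth rational surface.

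By \ref{item:A-ample} the surface $\bar{X}$ is not del Pezzo, so a cascade of $\bar{X}$ would have at least one step. This is excluded by \ref{item:A-none}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $\bar{X}_k$ be as in Example \ref{ex:Xk}, with $k\geq 1$. In view of Lemmas \ref{lem:ample} and \ref{lem:pi1}, it remains to exclude compatible cascades. Suppose $\bar{X}_k$ has one, and take the least such $k\geq 1$. As $K_{\bar{X}_k}$ is ample, the cascade has a first step. It is the contraction $\varphi\colon X_k\to X'$ of some $(-1)$-curve $L$. Let $D'$ be the exceptional divisor of the corresponding minimal resolution $X'\to\bar{X}'$. It has $\rho(X_k)-2$ components, so by compatibility it consists of all components of $\varphi(D_k)$ except one.

We claim that $L=T_k$. Suppose the contrary. By \eqref{eq:F}, the divisor $F+3K_{X_k}$ is linearly equivalent to an effective divisor supported on $E+T_1+\dots+T_k$. The only $(-1)$-curves in this support are $E$ and $T_k$. Hence either $L=E$ and $L\cdot F=2$, or $L\cdot F\geq 3$. In both cases $\varphi(F)$ is singular, so $D'=\varphi(D_k-F)$. In particular $\varphi(G)^2\leq -2$, so $L\neq E$.

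Let $S$ be the normal projective surface of Picard rank two obtained from $X_k$ by contracting the chain $D_k-F$. For each $\Gamma\in\{F,L,E\}$ the divisor $(D_k-F)+\Gamma$ is negative definite. Indeed, for $\Gamma=F$ it is contracted by $\pi_k$, and for $\Gamma=L$ it is contracted by $X_k\to\bar{X}'$. For $\Gamma=E$ it is a chain of type $[1,2,k+2,(2)_7,3,(2)_{k-1}]$, which blows down to $[k+1,(2)_7,3,(2)_{k-1}]$. Thus the images of $F$, $L$ and $E$ are three different curves on $S$ with negative self-intersection numbers. They span three different extremal rays of the cone of curves of $S$. This cone is two-dimensional, so we get a contradiction, which proves the claim.

Thus $X'=X_{k-1}$. If $k\geq 2$ then $\varphi(T_{k-1})$ is a $(-1)$-curve, so $D'=D_{k-1}$. The remaining steps then form a compatible cascade of $\bar{X}_{k-1}$, contrary to the minimality of $k$. Hence $k=1$ and $X'=X$. By Lemma \ref{lem:ample} the surface $\bar{X}'$ is not del Pezzo, so the cascade has a further step. This contradicts Theorem \ref{thm:A}\ref{item:A-none}.
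\end{proof}

\section{Comparison with earlier constructions}\label{sec:comparison}

The closest predecessor of Example \ref{ex:Xk} is the series of Hwang and Keum \cite{HK} obtained from a configuration containing a plane nodal cubic. It also gives rational $\Q$-homology projective planes with one cyclic singularity and ample canonical divisor. Those surfaces have cascades, as noted in \cite[\S 1]{Hwang}.

Many known examples, including the one of least volume \cite{AL1,LL}, come from \cite[Construction 1.1]{AL2}. There one takes four general lines in $\P^2$, repeatedly blows up nodes of their total transform, and contracts some of its components. Our surfaces are distinguished from these by the number of points in which a fiber of a $\P^1$-fibration meets the exceptional divisor. The least such number on the minimal resolution is the \emph{height} studied in \cite{PP}.

\begin{proposition}[$\P^1$-fibrations]\label{prop:height}
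Let $k\geq 0$, let $V$ be any resolution of $\bar{X}_k$, and let $\Phi$ be a fiber of a $\P^1$-fibration of $V$. Then the proper transform of $F$ satisfies $F\cdot\Phi\geq 6$. Consequently, $\bar{X}_k$ has height at least $6$ and cannot be obtained from four lines as above.
\end{proposition}
\begin{proof}
The surface $V$ is obtained from $X$ by a sequence of blowups. By \eqref{eq:F} we have $|F+3K_X|\neq\emptyset$. Since $F$ is smooth, this property is preserved by each blowup, so $|F+3K_V|\neq\emptyset$. As $\Phi$ is nef, we get $F\cdot\Phi\geq-3K_V\cdot\Phi=6$.

Suppose $\bar{X}_k$ is obtained from four lines. The pencil of lines through a blown up node induces a $\P^1$-fibration of a resolution of $\bar{X}_k$. Its fiber meets every component of the total transform of the four lines at most once. The curve $F$ is one of these components, a contradiction.
\end{proof}

\end{document}
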